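# A short proof of the cubic kernels for 3-leaf power editing, completion and deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessy, Paul and Perez proved that the three edge modification problems for 3-leaf powers have kernels with $O(k^3)$ vertices, computable in linear time. We give a short, self-contained proof. One algorithm and one argument cover all three problems. The proof uses no forbidden-subgraph characterization, no theorem on joins, and no analysis of how an optimal solution adds chords to a cycle.

## 1. Introduction

A graph $H$ is a *3-leaf power* if there is a tree with leaf set $V(H)$ in which two leaves are at distance at most 3 exactly when they are adjacent in $H$. Graphs with at most one vertex count as 3-leaf powers.

The input is a graph $G$, with $n$ vertices and $m$ edges, and an integer $k\ge 0$. The *editing* problem asks whether at most $k$ edge additions and deletions can turn $G$ into a 3-leaf power. The *completion* problem allows only additions, and the *deletion* problem allows only deletions.

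**Theorem** (Bessy, Paul and Perez [2]). *For each of the three problems, there is an $O(n+m)$-time algorithm that turns an instance $(G,k)$ into an equivalent instance $(G',k')$ of the same problem, where $k'\le k$ and $G'$ has $O(k^3)$ vertices.*

### Previous work

The 3-leaf powers are the graphs obtained from forests by replacing vertices with cliques [3, 4]. Dom, Guo, Hüffner and Niedermeier [4] showed that the three problems are fixed-parameter tractable. The theorem above answered their question about polynomial kernels. Its proof method, based on branches and join compositions, was later adapted to block graphs and strictly chordal graphs [5].

For the different problem of deleting vertices, Ahn, Eiben, Kwon and Oum [1] gave a kernel with $O(k^{14})$ vertices, which Tsur [7] improved to $O(k^6)$. I know [7] only through its description in [8], and it may also improve the bounds for the edge problems. I claim no record for kernel size. The comparison below is with [2], the only proof of the theorem that I know.

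### What is new

The contribution is the proof. As in [2], we shrink large twin classes, hanging trees, long paths, and large families of branches with the same neighbourhood. The ideas of preserving the cheapest cut of a path and of counting in the forest of a solution also come from [2]. Three observations replace the technical part of that paper, whose results are numbered here as in the arXiv version.

1. **In the twin quotient, a vertex of degree one can be given its own node in the forest of a solution**, merely by undoing additions. Trees can then be attached to it freely. This replaces the characterization of joins and the analysis of 1-branches (Theorem 1.7, Observation 1.8 and Lemma 2.2).
2. **A cubic bound can afford paths of length $O(k)$.** Such a path has an edge whose ends are untouched, and that edge is a bridge of the solution. This replaces the cycle lemma and the case analysis for 2-branches (Lemmas 1.9 and 2.4).
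3. **The common neighbours of two nonadjacent vertices, if any, form one node of the forest.** This replaces the obstruction argument for parallel branches (Lemma 2.3).

These arguments apply equally to all three problems. The four further lemmas and the extra rule for completion and deletion (Section 3 of [2]) are therefore not needed. Each of our rules is applied in a single pass. The constant in our $O(k^3)$ is larger than that of [2].

## 2. Bags and weights

A *model* of a graph $H$ is a partition of $V(H)$ into nonempty *bags*, together with a forest whose nodes are the bags, such that two distinct vertices are adjacent exactly when their bags are equal or adjacent. The components of $H$ correspond to the trees of the forest.

**Lemma 1** ([3, 4]). *A graph is a 3-leaf power if and only if it has a model.*

*Proof.* Both properties hold for graphs with at most two vertices, so assume there are at least three. Given a tree as in the definition, put leaves with the same neighbour in one bag, and join two bags when these neighbours are adjacent. Conversely, given a model, attach each vertex as a leaf to its bag. If the forest is disconnected, also join one bag of each tree to one new node. ∎

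**Lemma 2.** *Let $H$ be a graph with a model.*

*(a) Restricting the bags to a vertex set $S$ and discarding the empty ones gives a model of $H[S]$.*

*(b) The set of common neighbours of two nonadjacent vertices is empty or is a bag.*

*(c) An edge that lies in no triangle is a bridge.*

*Proof.* Part (a) is immediate.

For (b), the two vertices lie in distinct nonadjacent bags. Their common neighbours are the vertices of the bags adjacent to both, and a forest has at most one such bag.

For (c), let $uv$ be the edge. If $u$ and $v$ share a bag, any further neighbour of either would form a triangle, so $\{u,v\}$ is a component. Otherwise their bags are $\{u\}$ and $\{v\}$, since a further vertex in either bag would form a triangle. Deleting the forest edge between these bags gives a model of $H-uv$ with $u$ and $v$ in different trees. ∎

From now on, fix $k$ and one of the three problems. Let $Q$ be a graph with positive integer vertex weights $w$. A *solution* for $Q$ is a 3-leaf power $H$ on $V(Q)$. For completion we also require $E(H)\supseteq E(Q)$, and for deletion $E(H)\subseteq E(Q)$.

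The pairs in $E(H)\triangle E(Q)$ are *edited*. The *cost* of $H$ is the sum of $w(u)w(v)$ over all edited pairs $uv$, and $H$ is *cheap* if its cost is at most $k$. A vertex is *touched* if it belongs to an edited pair. Since $w(u)+w(v)\le 2w(u)w(v)$,

$$\text{the vertices touched by a cheap solution have total weight at most } 2k. \tag{1}$$

In particular, there are at most $2k$ of them.

The *blow-up* of $Q$ is the unweighted graph obtained by replacing each vertex $v$ with a clique $C_v$ of size $w(v)$, and each edge $uv$ with all edges between $C_u$ and $C_v$. The next lemma is a form of the twin lemma of [2], proved here by a standard averaging argument.

**Lemma 3.** *If $G$ is the blow-up of $Q$, then $(G,k)$ is a yes-instance if and only if $Q$ has a cheap solution.*

*Proof.* The blow-up of a cheap solution has a model with the same forest, and it differs from $G$ by at most $k$ permitted edits.

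Conversely, suppose that at most $k$ permitted edits turn $G$ into a 3-leaf power, and that $e_{uv}$ of them lie between $C_u$ and $C_v$. Choose one vertex from each $C_v$, uniformly and independently. By Lemma 2(a), the chosen vertices induce in the edited graph a solution for $Q$. It edits $uv$ with probability $e_{uv}/(w(u)w(v))$, so its expected cost is $\sum e_{uv}\le k$. Hence some choice is cheap. ∎

**Lemma 4.** *Every solution $H$ for $Q$ has a spanning subgraph that is a solution of no greater cost and has a model in which every degree-one vertex of $Q$ is alone in its bag.*

*Proof.* Let $v$ have exactly one neighbour $p$ in $Q$. Restrict a model of $H$ to $H-v$ and add the new bag $\{v\}$. Join it to the bag of $p$ if $vp\in E(H)$, and leave it isolated otherwise.

In the first case, $v$ was already adjacent in $H$ to every vertex of that bag. So in both cases we have only removed edges $vu$ with $u\ne p$, and these are not edges of $Q$. The result is a solution of no greater cost. No bag has grown, so we can repeat this for each degree-one vertex in turn. ∎

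## 3. The three rules

Two vertices are *twins* if they have the same closed neighbourhood. Form $Q$ from $G$ by keeping one vertex of each twin class, weighted by the size of the class. Then $Q$ has no twins, and $G$ is its blow-up.

As in [2, 6], lower every weight above $k+1$ to $k+1$. This does not change the cheap solutions, since editing a pair at such a vertex costs more than $k$ both before and after.

We now apply three rules in order, writing $Q$ for the current graph. A rule is *safe* if it does not change whether $Q$ has a cheap solution. By Lemma 2(a), cheap solutions restrict to induced subgraphs. So a rule that only deletes vertices is safe provided that a cheap solution after the deletion yields one before it.

### Hanging trees

The *core* $K$ is the largest vertex set, possibly empty, in which every vertex has at least two neighbours. Each component of $Q-K$ is a tree with at most one edge to $K$. Otherwise we could add to $K$ a cycle of the component, or a path in the component connecting two such edges.

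> **Rule 1.** Delete every vertex that is neither in $K$ nor adjacent to $K$.

Each remaining vertex outside $K$ has degree one, and its neighbour is in $K$. We call these vertices *pendant*.

*Rule 1 is safe.* Take a cheap solution for the reduced graph. By Lemma 4, we may assume that every pendant vertex is alone in its bag. The deleted vertices form trees, each joined to the rest by at most one edge, which ends at a pendant vertex. Give each deleted vertex its own bag, and add the deleted edges to the forest. This creates no cycle and edits no new pair. ∎

### Long paths

Consider the subgraph induced by the vertices of $K$ that have exactly two neighbours in $K$. Its components are paths or cycles, and we call them *threads*. For a thread with vertices $v_1,\dots,v_t$ in order, put

$$\mu=\min_{1\le i<t} w(v_i)w(v_{i+1}).$$

Suppose that $t\ge 4k+7$. Let $P$ be the tree formed by the path $v_1\cdots v_t$ and the pendant vertices attached to it. Let $R$ be obtained from $Q$ by deleting all vertices of $P$ except $v_1$ and $v_t$. Then $Q$ is the edge-disjoint union of $P$ and $R$. They share only $v_1$ and $v_t$, and both of these vertices have degree one in $R$. (If the thread is a cycle, the edge $v_tv_1$ belongs to $R$.)

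**Lemma 5.** *If $t\ge 4k+7$, then $Q$ has a cheap solution if and only if at least one of the following holds.*

*(A) Deletions are allowed, and $R$ has a solution of cost at most $k-\mu$.*

*(B) $R$ has a cheap solution in which $v_1$ and $v_t$ lie in different components.*

*Proof.* Let $H$ be a cheap solution for $Q$. If $H$ omits an edge of the path $v_1\cdots v_t$, then its restriction to $V(R)$ gives (A).

Suppose instead that $H$ contains the whole path. The path has $2k+1$ disjoint edges, so by (1) one of them, $e$, has both ends untouched. Every cycle of $Q$ through $e$ contains the whole path, so $e$ lies in no triangle of $Q$. As its ends are untouched, it lies in no triangle of $H$ either. By Lemma 2(c), $e$ is a bridge of $H$. It therefore separates $v_1$ from $v_t$, and the restriction of $H$ to $V(R)$ gives (B).

Conversely, take a solution for $R$ as in (A) or (B). By Lemma 4, which only removes edges, we may assume that $\{v_1\}$ and $\{v_t\}$ are bags. Give every other vertex of $P$ its own bag. In case (A), add to the forest all edges of $P$ except one path edge attaining $\mu$. In case (B), add all edges of $P$. In both cases we obtain a forest, and it models a cheap solution for $Q$. ∎

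So a long thread can be replaced by any other long thread that gives the same $R$ and $\mu$.

> **Rule 2.** For each thread with $t>4k+7$, let $a,b$ be the weights of two consecutive vertices attaining $\mu$, and let $h=\max_i w(v_i)$. Delete $v_{4k+3},\dots,v_{t-1}$ and their pendant neighbours. Connect $v_{4k+2}$ to $v_t$ through a path of four new core vertices, with weights $h,a,b,h$ in this order.

*Rule 2 is safe.* The new thread has $4k+7$ vertices and gives the same $R$. The middle new edge has weight product $ab=\mu$. Every other new edge has product $h\,w(v_i)$ for some $i$, which is at least the product on an old path edge at $v_i$. Thus $\mu$ is unchanged too, and Lemma 5 gives the same condition before and after the replacement. ∎

### Equal neighbourhoods

Partition the vertices into *groups* according to their sets of neighbours in $K$. A group consists either of core vertices or of all pendant neighbours of one core vertex. In both cases it is an independent set.

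> **Rule 3.** In each group of total weight at least $3k+2$, mark vertices one at a time until the marked weight is at least $3k+2$. Delete the unmarked members of the group, together with their pendant neighbours.

Afterwards every group has weight at most $(3k+1)+(k+1)=4k+2$.

*Rule 3 is safe.* Delete the unmarked members one at a time, treating the groups of pendant vertices first. Consider the deletion of a member $v$ and its pendant neighbours, if any. All marked members of its group are still present. Let $N$ be the set of remaining neighbours of $v$ in $K$.

Take a cheap solution for the graph after this deletion. By (1), the untouched marked members of the group have total weight at least $k+2$. Weights are at most $k+1$, so there are at least two such members. In the solution these two are nonadjacent, and their set of common neighbours is exactly $N$. By Lemma 2(b), $N$ is empty or a bag.

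Add the bag $\{v\}$, joined to $N$ if $N\ne\emptyset$. For each deleted pendant neighbour of $v$, add a singleton bag joined to $\{v\}$. This creates no cycle and edits no new pair. ∎

## 4. The size of the reduced graph

**Lemma 6.** *If $(G,k)$ is a yes-instance, the graph left by Rule 3 has total weight at most*

$$f(k)=(24k^2+46k)(5k+3).$$

*Proof.* Let $Q$ be the graph just before Rule 3. Its threads have at most $4k+7$ vertices each.

This graph still has no twins. A pendant vertex has no twin, because its neighbour has larger degree. A vertex of a shortened thread has none, because it has degree at least two and lies in no triangle. All other vertices kept their neighbourhoods under Rules 1 and 2.

Take a model of a cheap solution for $Q$. Each bag contains at most one untouched vertex, since two would be twins in $Q$. Restrict the model to $K$, and call a bag *red* if it contains a touched vertex. There are at most $2k$ red bags. Every other bag is a singleton $\{v\}$, and the union of its adjacent bags is $N_Q(v)\cap K$, a set of size at least two.

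Hence a non-red bag $\{v\}$ either has degree at least two in the forest, or is a leaf attached to the red bag $N_Q(v)\cap K$. Let $Z$ be the set of vertices $v$ of the second kind. Then $Z$ meets at most $2k$ groups, one for each red bag.

Remove the bags of $Z$ from the forest. The other non-red bags lose no neighbour, so every node of degree at most one is now red. Thus the forest has at most $2k$ leaves, and so at most $2k$ nodes of degree at least three. Call a node *special* if it is red or has degree at least three. There are at most $4k$ special nodes. Together they contain at most $6k$ vertices: at most $2k$ touched ones, and at most one untouched vertex each.

The other nodes have degree two and form paths, each linking two special nodes. Replacing these paths by edges gives a forest on the special nodes, so there are at most $4k$ paths. On each path, every node except the first and last is an untouched singleton between two singletons. The corresponding vertices have exactly two neighbours in $K$ and lie in one thread. So each path has at most $4k+9$ nodes, and

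$$|K\setminus Z|\le 6k+4k(4k+9)=16k^2+42k.$$

Rule 3 leaves at most $2k(4k+2)$ vertices of $Z$, and hence at most $24k^2+46k$ vertices of $K$. Each of them has weight at most $k+1$, and its remaining pendant neighbours have total weight at most $4k+2$. The bound follows. ∎

## 5. Proof of the theorem

Form $Q$, cap its weights, and apply Rules 1, 2 and 3 once each. If the remaining weight exceeds $f(k)$, output $(C_4,0)$, which is a no-instance by Lemma 2(c). Otherwise output the blow-up of the remaining graph, with parameter $k$. By Lemmas 3 and 6 and the safety of the rules, the output is equivalent to $(G,k)$ and has $O(k^3)$ vertices.

It remains to check the running time. The twin classes are found by partition refinement: start with a single part and, for each vertex $z$, split the parts by membership in $N[z]$, in time $O(1+\deg z)$. The groups are found in the same way, using $N(z)$ for $z\in K$. The core is found by repeatedly deleting vertices of degree at most one from a copy of the graph. Given these, each rule is a linear scan.

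The output can also be written down in linear time. The final blow-up consists of an induced subgraph of $G$, plus $O(h^2)$ vertices and edges for each shortened thread of maximum weight $h$. Such a thread contained a vertex representing a clique of $G$ with at least $h$ vertices. These cliques are disjoint for different threads, so the additions have total size $O(n+m)$. ∎

## References

1. J. Ahn, E. Eiben, O. Kwon and S. Oum. A polynomial kernel for 3-leaf power deletion. *Algorithmica* (2023). arXiv:1911.04249.
2. S. Bessy, C. Paul and A. Perez. Polynomial kernels for 3-leaf power graph modification problems. *Discrete Applied Mathematics* 158 (2010), 1732–1744. arXiv:0809.2858.
3. A. Brandstädt and V. B. Le. Structure and linear time recognition of 3-leaf powers. *Information Processing Letters* 98 (2006), 133–138.
4. M. Dom, J. Guo, F. Hüffner and R. Niedermeier. Error compensation in leaf power problems. *Algorithmica* 44 (2006), 363–381.
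5. M. Dumas, A. Perez, M. Rocton and I. Todinca. Polynomial kernels for edge modification problems towards block and strictly chordal graphs. *Discrete Mathematics and Theoretical Computer Science* 27:2 (2025). arXiv:2201.13140.
6. F. Protti, M. Dantas da Silva and J. L. Szwarcfiter. Applying modular decomposition to parameterized cluster editing problems. *Theory of Computing Systems* 44 (2009), 91–104.
7. D. Tsur. Smaller kernels for 3-leaf power modifications problems. As cited in [8].
8. D. Tsur. A smaller kernel for Ptolemaic Vertex Deletion. arXiv:2611.01062 (2026).
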